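\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\dgh}{d_{GH}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Distortion Bounds for Reeb Graphs\\ of Spaces with Linear Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazal and Sun proved that a geodesic space close to a metric graph is also close to the Reeb graph of its distance function to a base point. Their error bound grows with the number of cycles and the number of short edges. We show that both can be replaced by the size $\phi$ of the largest fan in the graph, and that the graph need not carry a metric. If the space is covered by sets of diameter at most $w$ arranged along a graph $H$, then the Reeb quotient changes distances by at most $3\phi(H)w$. We determine the optimal constant for every graph $H$. We also give a bound that needs no model graph and applies to every space without a large fat fan.
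\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Data concentrated near a network of filaments can be summarized by a graph. A simple way to build one is to choose a base point $r$ in the underlying geodesic space $X$ and to collapse each component of each sphere about $r$. The result is the Reeb graph $G$ of $d_X(r,\cdot)$. Chazal and Sun \cite{CS} proved that if $G$ is finite and $\dgh(X,G')<\e$ for a finite metric graph $G'$, then
\begin{equation}\label{eq:CS}
\dgh(X,G)<2(\beta_1(G)+1)\,(17+8N(8\e))\,\e .
\end{equation}
Here $\beta_1$ is the first Betti number and $N(s)$ is the number of edges of $G'$ of length at most $s$.\footnote{This is the statement in the introduction of \cite{CS}. In Section 3 of that paper it appears without the leading factor $2$.} This leaves two questions. Does every cycle really contribute to the error? And must the model graph reproduce the long distances of $X$, or is it enough that $X$ be thin?

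\paragraph{Contribution.}
We use two notions, both defined in Section \ref{sec:prelim}. The \emph{fan number} $\phi(H)$ of a graph $H$ is the largest number of points at which a connected set can attach to a path disjoint from it. It is at most $\beta_1(H)+1$, and it is often much smaller: it is at most $2$ for every cactus and equals $3$ for $K_{2,t}$, $t\ge3$. A weighted version $\kappa(H)$ lies between $3\phi(H)-2$ and $3\phi(H)$. The \emph{width} $w_H(X)$ measures how small the sets in a cover of $X$ arranged along $H$ can be. It involves no edge lengths.

Write $\pi:X\to G_\alpha$ for the projection onto the $\alpha$-Reeb graph of \cite{CS}, with $G_0=G$. Our main result is the following.

\vskip5pt\noindent
{\bf Theorems \ref{thm:main} and \ref{thm:tight}.}
{\em For every compact geodesic space $X$, every base point, every $\alpha\ge0$ and every graph $H$,
\[
0\le d_X(x,y)-d_{G_\alpha}(\pi(x),\pi(y))\le \kappa(H)\,w_H(X)+(4\phi(H)-2)\,\alpha
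\qquad (x,y\in X).
\]
For every $H$, the constant $\kappa(H)$ is optimal. Consequently
\[
\dgh(X,G_\alpha)\le \tfrac32\,\phi(H)\,w_H(X)+(2\phi(H)-1)\,\alpha,
\]
and for every value of $\phi$ both coefficients in this inequality are optimal.}
\vskip5pt\noindent
The Reeb graph is not assumed to be finite. We obtain three further results.
\begin{itemize}
\item[-] If $\dgh(X,G')<\e$, then $\dgh(X,G)<6\phi(G')\e$, whatever the number of cycles and short edges. The linear dependence on $\phi$ is necessary. In the parameters of \eqref{eq:CS} this gives $\dgh(X,G)<6(2\beta_1(G)+N(6\e)+4)\e$, so the product becomes a sum (Corollary \ref{cor:GH}).
\item[-] The theorem applies to spaces that are merely quasi-isometric to a graph, and to spaces of small Urysohn $1$-width (Corollary \ref{cor:UW}).
\item[-] If $X$ contains no $K$-fat fan with $k$ spokes, then $\dgh(X,G)\le 32k^2K$ (Theorem \ref{thm:fat}).
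\end{itemize}

\paragraph{Related work.}
The journal version of \cite{CS} is \cite{CHS}. M\'emoli, Okutan and Wang \cite{MOW} removed the short edges and the finiteness assumption from \eqref{eq:CS}. They bound $\dgh(X,G)$ by $\dgh(X,G')$ times a factor linear in $\beta_1(G')$ and $\beta_1(X)$. Gelbukh \cite{Ge} replaced $\beta_1(X)$ in estimates of this type by the co-rank of the fundamental group. For Riemannian manifolds, M\'emoli and Okutan \cite{MO}, following Zinov'ev, bound the distortion in terms of volume, and Balitskiy and Berdnikov \cite{BB} use components of spheres to estimate Urysohn width. All these bounds grow with the number of cycles.

In graph theory the analogous construction is the layering partition. When $H$ is a tree, our constant $3$ is the one known for tree-length and for embeddings into trees \cite{DG,CDNRV}. Additive approximation is known for quasi-trees \cite{Ke} and for spaces without a fat theta curve \cite{PS}. These are the spaces without fat fans of two and three spokes. Chakraborty and Foucaud \cite{CF} showed that excluding a fat fan bounds the number of rooted geodesics needed to cover a geodesic.

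The closest work is that of Chakraborty and Vax\`es \cite{CV}. They consider a graph with a special rooted partition over $H$ into parts of diameter at most $R$. If this graph and all subdivisions of $H$ have strong isometric path complexity at most $k$, they construct an approximating graph with additive error $33Rk^2$. The quantity we call $\phi(H)$ appears in their proof, where it is shown to be at most $k$. Our bound concerns the Reeb graph itself, allows arbitrary decompositions, and is linear and sharp.

Our proofs borrow three ideas. Finding a point with shortest paths to the root through two different sets, by connectedness, is used in \cite{MO}. Choosing a path so as to maximize a component of its complement goes back to Tutte \cite{Tu}. Lemma \ref{lem:zigzag} uses the exchange argument for minimum spanning trees.

\vskip10pt
Section \ref{sec:prelim} introduces fans and decompositions. Reeb graphs are defined in Section \ref{sec:reeb}. The main bound is proved in Section \ref{sec:bound} and shown to be optimal in Section \ref{sec:tight}. Sections \ref{sec:close} and \ref{sec:fat} contain the further results, and Section \ref{sec:disc} says what remains open. The Appendix compares $\phi(G')$ with the parameters of \eqref{eq:CS}.

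\section{Preliminaries: fans, decompositions and width}\label{sec:prelim}

Throughout, $(X,d_X)$ is a compact geodesic space. The distortion of a correspondence is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over its pairs $(x,y),(x',y')$, and $\dgh(X,Y)$ is half the infimal distortion \cite{BBI}. In particular $\dgh(X,Y)\le\frac12\dis(\pi)$ for a surjection $\pi:X\to Y$, and $\dgh(X,Y)\ge\frac12|\diam X-\diam Y|$.

Model graphs are finite, simple and connected, and have at least one edge. For a set $C$ of vertices, $\partial C$ is the set of vertices outside $C$ that have a neighbor in $C$.

\begin{definition}
A \emph{fan} in a graph $H$ is a pair $(P,C)$ where, in some subdivision of $H$, $P$ is a simple path with at least one edge and $C$ is a connected set of vertices disjoint from $P$. Its \emph{feet} are the vertices in $P\cap\partial C$. A foot has weight $2$ if it is an end of $P$, and weight $3$ otherwise. We let $\phi(H)$ be the largest number of feet of a fan in $H$, and $\kappa(H)$ the largest total weight of the feet of a fan.
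\end{definition}

Let $F_m$ consist of a path on $m$ vertices and a hub adjacent to all of them. Let $F_m^+$ be obtained by extending this path by one pendant edge at each end. Then $\phi(H)$ is the largest $m$ such that $F_m$ is a minor of a subdivision of $H$. Since $\beta_1(F_m)=m-1$,
\[
1\le\phi(H)\le\beta_1(H)+1,\qquad \max\{2,\,3\phi(H)-2\}\le\kappa(H)\le3\phi(H).
\]
For example, $\kappa$ equals $2$ for a segment, $3$ for any other tree, and $4$ for a circle. Also $\phi(F_m^+)=m$ and $\kappa(F_m^+)=3m$.

The next definition adapts graph-decompositions (see \cite{ADE}) to metric spaces.

\begin{definition}
An \emph{$H$-decomposition} of $X$ is a cover of $X$ by open sets $X_v$, called \emph{bags}, indexed by the vertices of a subdivision of $H$, such that for each $x\in X$ the vertices $v$ with $x\in X_v$ span a connected subgraph. Bags may be empty. The \emph{width} of the decomposition is the largest diameter of a bag, and $w_H(X)$ is the infimum of the widths.
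\end{definition}

\begin{lemma}\label{lem:width}
\begin{itemize}
\item[(i)] If a continuous map $X\to H$ has fibers of diameter at most $w$, then $w_H(X)\le w$.
\item[(ii)] Let $G'$ be a metric graph and let $\psi:X\to G'$ be any map such that, for all $x,y$,
\[
d_{G'}(\psi(x),\psi(y))\le Ld_X(x,y)+A,\qquad d_X(x,y)\le Ld_{G'}(\psi(x),\psi(y))+A .
\]
Then $w_{G'}(X)\le(L+1)A$. In particular $w_{G'}(X)\le4\dgh(X,G')$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the preimages of the open stars of a subdivision. By compactness, their diameters are at most $w+o(1)$ as the mesh tends to $0$.

For (ii), subdivide $G'$ into edges of length at most $\theta$ and put $\rho=(A+L\theta)/2+\theta$. Let $X_v$ be the open $\theta$-neighborhood of $\psi^{-1}(B(v,\rho))$, where balls are closed. Its diameter is at most $2\theta+2L\rho+A$, which tends to $(L+1)A$ as $\theta\to0$. The vertices $v$ with $x\in X_v$ are those lying in some ball $B(\psi(x'),\rho)$ with $d_X(x,x')<\theta$. The vertices in each such ball span a nonempty connected subgraph. Each such ball shares a vertex with $B(\psi(x),\rho)$, namely a vertex nearest to a midpoint of the two centers. So the bags form a decomposition. Finally, a correspondence of distortion $\eta$ contains the graph of a map $\psi$ with $L=1$ and $A=\eta$.
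\end{proof}

Given a decomposition, a \emph{trace} of a path $\gamma:[0,1]\to X$ is a walk $v_1,\dots,v_n$, with consecutive vertices adjacent, together with times $0=s_0\le\dots\le s_n=1$ such that $\gamma([s_{i-1},s_i])\subset X_{v_i}$. Traces exist, and $v_1,v_n$ can be any prescribed vertices whose bags contain $\gamma(0),\gamma(1)$. To see this, cut $\gamma$ into finitely many pieces, each inside a bag. At each cut point and at both ends, insert a walk through vertices whose bags contain that point, using degenerate time intervals.

\section{Approximation of geodesic spaces by Reeb graphs}

Fix $r\in X$ and put $f=d_X(r,\cdot)$.

\subsection{The Reeb and $\alpha$-Reeb graphs}\label{sec:reeb}

For $\alpha=0$, write $x\sim y$ if $x$ and $y$ are joined by a path on which $f$ is constant. For $\alpha>0$, fix a cover of the range of $f$ by open intervals of length at most $\alpha$. Let $\sim$ be the equivalence relation generated by the pairs $x,y$ that satisfy $f(x)=f(y)$ and are joined by a path in $f^{-1}(I)$ for some interval $I$ of the cover. These are the relations of \cite{CS}. Put
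\[
d_\alpha(x,y)=\inf\Big\{\sum_{i=1}^n d_X(a_i,b_i)\ :\ x\sim a_1,\ \ b_i\sim a_{i+1},\ \ b_n\sim y\Big\}.
\]
Let $G_\alpha$ be the metric space obtained from $(X,d_\alpha)$ by identifying points at distance zero, and write $G=G_0$. The projection $\pi:X\to G_\alpha$ is surjective and $1$-Lipschitz.

When $X/\!\sim$ is a finite graph, this is the metric graph of \cite{CS}, in which $f$ is an arclength parameter on each edge. Indeed, the projection is $1$-Lipschitz for that metric \cite[Section 3.2]{CS}, so that metric is at most $d_\alpha$. Conversely, a shortest path to $r$ from a point over the interior of an edge projects to a path running down the edge. Hence $d_\alpha(x,y)\le|f(x)-f(y)|$ for points over the same edge, including its ends by continuity.

We only need one property of $d_\alpha$. Here $\Var$ denotes total variation.

\begin{lemma}\label{lem:lift}
If $\ell>d_\alpha(x,y)$, there are a path $\gamma:[0,1]\to X$ from $x$ to $y$ and a continuous function $h:[0,1]\to\mathbb R$ with $\Var(h)\le\ell$ and
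\begin{equation}\label{eq:adm}
h(0)=f(x),\qquad h(1)=f(y),\qquad |h-f\circ\gamma|\le\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Take a chain of total length at most $\ell$. Join $a_i$ to $b_i$ by a shortest path, on which we put $h=f\circ\gamma$. Join equivalent points by the paths in the definition of $\sim$, on which we keep $h$ constant.
\end{proof}

\subsection{Bounding the distortion}\label{sec:bound}

\begin{theorem}\label{thm:main}
For every graph $H$ and every $\alpha\ge0$,
\[
\dis(\pi)\le\kappa(H)\,w_H(X)+(4\phi(H)-2)\,\alpha .
\]
In particular $\dgh(X,G_\alpha)\le\frac32\phi(H)w_H(X)+(2\phi(H)-1)\alpha$.
\end{theorem}

The proof rests on two lemmas. The first finds a small family of bags that intercept the shortest paths from $\gamma$ to $r$. The second travels from $x$ to $y$ through these bags, using each at most once, without increasing the total change in height.

Let $v_1,\dots,v_n$ be a walk in a graph. A \emph{pruning} is a set $I\subset\{1,\dots,n\}$ containing $1$ and $n$, such that any two consecutive elements $i<i'$ of $I$ satisfy $i'=i+1$ or $v_i=v_{i'}$. In the second case we speak of a \emph{jump at} $v_i$.

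\begin{lemma}\label{lem:prune}
Let $o$ be a vertex not on the walk. There are a connected set $C\ni o$ and a pruning $I$ such that:
\begin{itemize}
\item[(a)] $v_i\notin C$ for all $i\in I$;
\item[(b)] every jump is at a vertex of $\partial C$;
\item[(c)] some simple path $P$ from $v_1$ to $v_n$, with vertices in $\{v_i:i\in I\}$, contains $\partial C$.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $C=\{o\}$, $I=\{1,\dots,n\}$ satisfies (a) and (b). Among such pairs choose one with $C$ maximal. Define $p_1=v_1$, and let $p_{l+1}$ be the vertex that follows the last visit to $p_l$ in $I$, until that last visit is $n$. A last visit is never followed by a jump, so $P=p_1p_2\cdots$ is a simple path from $v_1$ to $v_n$. Let $C'$ be the component of $o$ in the complement of $P$. Then
\[
C\subset C',\qquad \partial C'\subset P,\qquad \partial C\subset C'\cup\partial C' .
\]

Build a pruning $I'\subset I$ by scanning $I$ from the index $1$. At a vertex of $\partial C'$, jump to the last visit to that vertex in $I$, unless we are already there. Otherwise move to the next element of $I$. The scan starts outside $C'$ and could enter $C'$ only from $\partial C'$. But it leaves a vertex of $\partial C'$ only at its last visit, and then moves to a vertex of $P$. So it avoids $C'$. All its jumps are at vertices of $\partial C'$, because $\partial C\setminus C'\subset\partial C'$. Thus $(C',I')$ satisfies (a) and (b). Maximality gives $C'=C$, and (c) follows.
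\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $h:[0,1]\to\mathbb R$ be continuous, let $A_1,\dots,A_k$ be nonempty closed sets covering $[0,1]$, and put $\mu_j=\min_{A_j}h$. Suppose $0\in A_a$ and $1\in A_b$. Then there are distinct indices $a=j_1,\dots,j_m=b$ and points $0=t_0,t_1,\dots,t_m=1$, not necessarily increasing, such that $t_{l-1},t_l\in A_{j_l}$ for each $l$ and
\[
\sum_{l=1}^m\big(h(t_{l-1})+h(t_l)-2\mu_{j_l}\big)\le\Var(h).
\]
\end{lemma}

\begin{proof}
Choose $c_j\in A_j$ with $h(c_j)=\mu_j$, and renumber so that $c_1\le\dots\le c_k$. Let $M_j$ be the maximum of $h$ on $[c_j,c_{j+1}]$. Summing the increments of $h$ between these minima and maxima gives
\begin{equation}\label{eq:var}
\Var(h)\ge h(0)+h(1)+2\sum_{j<k}M_j-2\sum_{j\le k}\mu_j .
\end{equation}

We construct a tree on $\{1,\dots,k\}$ in which each edge $e=ii'$ carries a point $t_e\in A_i\cap A_{i'}$, with $\sum_e h(t_e)\le\sum_jM_j$. Let $M_{(1)}\le\dots\le M_{(k-1)}$ be the $M_j$ in increasing order. Suppose a forest with $l-1$ edges has been built, where $l<k$. The $l$ pairs $\{j,j+1\}$ with the smallest $M_j$ form a forest with $l$ edges. So one of them has its ends in different components of our forest. Let $D$ be the component containing its end $j$. The closed sets $\bigcup_{i\in D}A_i$ and $\bigcup_{i\notin D}A_i$ cover $[c_j,c_{j+1}]$, and both meet it. Hence they share a point $t$ of this interval, and $h(t)\le M_{(l)}$. Add a corresponding edge leaving $D$, carrying $t$. After $k-1$ steps we have the required tree.

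Let $Q$ be the path from $a$ to $b$ in this tree. Match each vertex $i\notin Q$ with the first edge $e$ on the way from $i$ to $Q$. This is a bijection onto the edges outside $Q$, and $h(t_e)\ge\mu_i$. Therefore
\[
\sum_{e\in Q}h(t_e)-\sum_{i\in Q}\mu_i\le\sum_{j<k}M_j-\sum_{j\le k}\mu_j .
\]
Let $j_1,\dots,j_m$ be the vertices of $Q$, and let $t_1,\dots,t_{m-1}$ be the points carried by its edges. The claim follows from \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an $H$-decomposition of width $w$, and let $\omega\le w$ bound the oscillation of $f$ on each bag. By Lemma \ref{lem:lift}, it suffices to show that
\begin{equation}\label{eq:goal}
d_X(x,y)\le\Var(h)+\kappa(H)w+(4\phi(H)-2)\alpha
\end{equation}
whenever $\gamma$ and $h$ satisfy \eqref{eq:adm}. Let $v_1,\dots,v_n$, with times $s_i$, be a trace of $\gamma$, and let $o$ be a vertex with $r\in X_o$.

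If $v_1=v_n$, then $d_X(x,y)\le w$. If $o$ is on the walk, then $\min h\le\omega+\alpha$, so
\[
d_X(x,y)\le f(x)+f(y)\le\Var(h)+2\omega+2\alpha .
\]
In both cases \eqref{eq:goal} holds. Otherwise take $C$, $I$ and $P$ from Lemma \ref{lem:prune}. Then $(P,C)$ is a fan whose set of feet is $\partial C$.

Put $S=\bigcup_{i\in I}[s_{i-1},s_i]$. Its complement in $[0,1]$ is a disjoint union of open gaps, each coming from a jump. If the jump is at $v$, then $v\in\partial C$ and $\gamma$ maps both ends of the gap into $X_v$. Redefine $h$ to be affine on each gap. This does not increase $\Var(h)$, and \eqref{eq:adm} still holds on $S$.

For $v\in\partial C$, let $A_v$ consist of the gaps coming from jumps at $v$, together with all $s\in S$ such that some shortest path from $\gamma(s)$ to $r$ meets the closure $\overline{X_v}$. These sets are closed, by compactness and because $A_v$ contains the ends of its gaps. They also cover $[0,1]$. Indeed, if $s\in[s_{i-1},s_i]$ with $i\in I$, a shortest path from $\gamma(s)$ to $r$ has a trace from $v_i\notin C$ to $o\in C$, and this trace visits $\partial C$.

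By (c), each $v\in\partial C$ equals $v_i$ for some $i\in I$. Then $s_i\in A_v\cap S$ and $\gamma(s_i)\in X_v$. Writing $\mu_v=\min_{A_v}h$, we get
\begin{equation}\label{eq:low}
f(z)\ge f(\gamma(s_i))-\omega\ge\mu_v-\omega-\alpha\qquad\text{for all }z\in\overline{X_v}.
\end{equation}

Apply Lemma \ref{lem:zigzag}. Start with the index $v_1$ if $v_1\in\partial C$, and end with $v_n$ if $v_n\in\partial C$. We obtain distinct feet $u_1,\dots,u_m$ and points $t_0,\dots,t_m$. All the $t_l$ lie in $S$, since $0,1\in S$ and a point of a gap belongs to only one $A_v$. Put $x_l=\gamma(t_l)$. For each $l$ there are points $z,z'\in\overline{X_{u_l}}$ on shortest paths from $x_{l-1}$ and $x_l$ to $r$. By \eqref{eq:low},
\begin{align}
d_X(x_{l-1},x_l)&\le f(x_{l-1})-f(z)+w+f(x_l)-f(z')\notag\\
&\le f(x_{l-1})+f(x_l)-2\mu_{u_l}+w+2(\omega+\alpha).\label{eq:step}
\end{align}
If $u_l=v_1$, then $l=1$ and we may take $z=x$, for which $f(z)=h(0)\ge\mu_{u_1}$. One term $\omega+\alpha$ then disappears from \eqref{eq:step}. The same happens if $u_l=v_n$. So the error in \eqref{eq:step} is at most $2\alpha$ plus $w$ times the weight of the foot $u_l$.

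Sum over $l$. We have $f(x_l)\le h(t_l)+\alpha$ for $0<l<m$, and $f(x_l)=h(t_l)$ for $l=0,m$. Lemma \ref{lem:zigzag} gives
\[
d_X(x,y)\le\Var(h)+\kappa(H)w+2m\alpha+2(m-1)\alpha .
\]
Since $m\le\phi(H)$, this proves \eqref{eq:goal}.
\end{proof}

For $\alpha=0$ the proof also gives $\dis(\pi)\le\phi(H)(w+2\omega)$. Suppose $X/\!\sim$ is a finite graph and the fibers of $\pi$ have diameter at most $M$. Taking $H=G$, with the preimages of small stars as bags, we get $\dgh(X,G)\le\frac12\phi(G)M$. This sharpens the intermediate bound $(\beta_1(G)+1)M$ of \cite{CS}.

\subsection{Tightness of the bound}\label{sec:tight}

When $\alpha>0$ we use the cover by the intervals $(i\alpha/2,\,i\alpha/2+\alpha)$, $i\in\mathbb Z$, as in the algorithm of \cite{CS}.

\begin{theorem}\label{thm:tight}
\begin{itemize}
\item[(i)] For every graph $H$ there is a pointed compact geodesic space $X$ with $w_H(X)\le1$ whose Reeb quotient has distortion $\kappa(H)$.
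\item[(ii)] Let $m\ge1$, $\alpha\ge0$ and $\theta>0$. There is a pointed compact geodesic space $X$ with $w_{F_m^+}(X)\le1$ and
\[
\dgh(X,G_\alpha)\ge\tfrac32m+(2m-1)\alpha-\theta .
\]
Moreover, $\dgh(X,G')\le1$ for a metric graph $G'$ homeomorphic to $F_m^+$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The space.} Choose $\ell>2\alpha$, then a large $R$, then a large $\Lambda$. For $1\le j\le m$, join $r$ to a point $c_j$ by a segment of length $R$. Join $c_j$ to two points $z_j^-,z_j^+$ by two \emph{arms} of length $1/2$. At $z_j^\pm$ attach the center of a Euclidean half-disc $D_j^\pm$ of radius $1$. Call one end of its diameter $a_j^\pm$, and glue the other ends of the two diameters into a single point $b_j$. Join $a_j^+$ to $a_{j+1}^-$ by a segment of length $2\ell$. Finally, attach segments of length $\Lambda$ at $a_1^-$ and $a_m^+$, with free ends $x$ and $y$. Give the result $X$ its path metric.

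On $D_j^\pm$, the function $f$ equals $R+\frac12$ plus the distance to the center. So the two semicircles with index $j$ form a path from $a_j^-$ to $a_j^+$ at the constant height $t=R+\frac32$. Hence
\[
d_0(x,y)\le2\Lambda+2(m-1)\ell .
\]
In $X$, going from $a_j^-$ to $a_j^+$ costs $3$ through $c_j$ and $4$ through $b_j$. For large $R$ a shortest path from $x$ to $y$ avoids $r$, so
\[
d_X(x,y)=2\Lambda+2(m-1)\ell+3m .
\]

\emph{The width.} We first use closed bags. The $j$-th foot of $F_m^+$ receives the bag $\{z_j^-,z_j^+,b_j\}$. Cut each half-disc into three sectors of angle $\pi/3$, and cut all segments other than the arms into pieces of length at most $1$. Along the edge of the path that leaves the $j$-th foot on the side $\pm$, place the sectors of $D_j^\pm$ in order from $b_j$ to $a_j^\pm$, followed by the pieces of the segment that leaves $a_j^\pm$. Along the $j$-th spoke place the union of the two arms, followed by the pieces of $[c_j,r]$. The hub receives $\{r\}$.

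All bags have diameter at most $1$, and the bags containing any given point span a connected subgraph. Since balls in $X$ are connected, this last property survives when each bag is replaced by its open $\eta$-neighborhood. Letting $\eta\to0$ gives $w_{F_m^+}(X)\le1$.

\emph{Proof of (i).} Take $\alpha=0$, and take a fan $(P,C)$ in $H$ of weight $\kappa(H)$, with $m$ feet. If the first vertex of $P$ is a foot, delete from $X$ the segment ending at $x$, the arm $(c_1,z_1^-]$ and $D_1^-\setminus\{b_1\}$, and put $x=b_1$. Delete also the corresponding pendant edge of $F_m^+$. The first pair of half-discs then contributes $d_X(b_1,a_1^+)=2$ in place of $3$. Treat the last vertex of $P$ in the same way. We obtain $d_X(x,y)-d_0(x,y)\ge\kappa(H)$.

The remaining bags decompose $X$ over a minor of a subdivision of $H$. Give each vertex in a branch set of this minor the bag of the corresponding vertex, and give all other vertices the empty bag. This shows $w_H(X)\le1$. Equality $\dis(\pi)=\kappa(H)$ follows from Theorem \ref{thm:main}.

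\emph{Proof of (ii).} If $\alpha=0$ put $\alpha'=0$. Otherwise choose $\alpha'<\alpha$ close to $\alpha$, and adjust $\ell$ and $R$ so that each of $[t,t+\alpha']$ and $[t+\ell-\alpha',t+\ell]$ lies in an interval of the cover. The two segments leaving $a_j^-$ and $a_j^+$ are then identified up to height $t+\alpha'$. The two halves of each segment $[a_j^+,a_{j+1}^-]$ are identified above height $t+\ell-\alpha'$. Therefore
\[
d_\alpha(x,y)\le D:=2\Lambda+2(m-1)\ell-2(2m-1)\alpha' .
\]
The same bound holds for any two points on opposite end segments above height $t+\alpha'$. All other pairs are at distance at most $\Lambda$ plus a constant independent of $\Lambda$. So $\diam G_\alpha\le D$ for large $\Lambda$, and
\[
\dgh(X,G_\alpha)\ge\tfrac12\big(d_X(x,y)-D\big)=\tfrac32m+(2m-1)\alpha' .
\]
Finally, replace each $D_j^\pm$ by its radius $[z_j^\pm,a_j^\pm]$. The resulting graph $G'\subset X$ is homeomorphic to $F_m^+$. It is isometrically embedded, since passing through $b_j$ is never a shortcut, and every point of $X$ is within distance $1$ of it.
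\end{proof}

If $\phi(H)\ge3$, then $F^+_{\phi(H)-2}$ is a minor of a subdivision of $H$. So for every $H$, the best constant $c$ in $\dgh(X,G)\le c\,w_H(X)$ lies between $\frac32\phi(H)-3$ and $\frac32\phi(H)$.

\subsection{Spaces close to a graph}\label{sec:close}

\begin{corollary}\label{cor:GH}
Let $G'$ be a finite metric graph with $\dgh(X,G')<\e$. Then
\[
\dgh(X,G_\alpha)<6\phi(G')\,\e+(2\phi(G')-1)\,\alpha .
\]
If $\alpha=0$ and $X/\!\sim$ is a finite graph, then also
\[
\dgh(X,G)<6\,\min\big\{\beta_1(G)+N(12\e)+1,\ \ 2\beta_1(G)+N(6\e)+4\big\}\,\e .
\]
\end{corollary}

\begin{proof}
The first bound follows from Theorem \ref{thm:main} and Lemma \ref{lem:width}(ii). The second follows from the first and Proposition \ref{prop:compare} in the Appendix.
\end{proof}

The last bound is smaller than \eqref{eq:CS} for all values of the parameters. By Theorem \ref{thm:tight}(ii), the factor $6\phi(G')$ cannot in general be lowered below $\frac32\phi(G')$.

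The Urysohn width $UW_1(X)$ is the infimum, over continuous maps from $X$ to finite graphs, of the largest diameter of a fiber.

\begin{corollary}\label{cor:UW}
If $\psi:X\to G'$ is as in Lemma \ref{lem:width}(ii), then $\dgh(X,G)\le\frac32\phi(G')(L+1)A$. If $\beta_1(X)$ is finite, then
\[
\dgh(X,G)\le\tfrac32\,(\beta_1(X)+1)\,UW_1(X).
\]
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, take the bags from the proof of Lemma \ref{lem:width}(i), split them into their components, and keep a finite subcover. No point lies in three of these sets. So their nerve is a graph $H$, and they form an $H$-decomposition. (If $H$ is a single vertex, add an edge ending in an empty bag.) The sets are open and path connected, so the nerve map is surjective on first homology. Hence $\phi(H)\le\beta_1(H)+1\le\beta_1(X)+1$.
\end{proof}

\subsection{Spaces without a fat fan}\label{sec:fat}

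We now drop the model graph. Following \cite{GP}, a \emph{$K$-fat} model of a graph in $X$, where $K>0$, assigns a connected set to each vertex, and to each edge a path joining the sets of its two ends. Any two of these sets and paths must be at distance at least $K$, except for the path of an edge and the set of one of its ends.

\begin{theorem}\label{thm:fat}
If $X$ contains no $K$-fat model of $F_k$, then $\dis(\pi)\le(4k-2)(16kK+2\alpha)$. In particular $\dgh(X,G_\alpha)\le32k^2K+4k\alpha$.
\end{theorem}

\begin{proof}
Put
\[
\delta(p,q)=d_X(p,q)-f(p)+f(q),\qquad
e(p,q)=\min\{\delta(p,q),\delta(q,p)\}=d_X(p,q)-|f(p)-f(q)| .
\]
The function $\delta$ is nonnegative, satisfies the triangle inequality, and is additive along shortest paths. Also $\delta(p,q)+\delta(q,p)=2d_X(p,q)$, and $\delta(p,q)=0$ when $q$ lies on a shortest path from $p$ to $r$. For sets, $e$ denotes the infimum over pairs of points. Let $\gamma$ and $h$ satisfy \eqref{eq:adm}. Put $n=4k-1$ and $\rho_j=4K(4k-j)$ for $0\le j\le n$.

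\emph{Cutting the path.} We define pieces $B_j=\gamma([s_j,t_j])$, starting with $s_1=t_1=0$. Suppose $B_1,\dots,B_j$ are defined, with $j<n$. Let $s_{j+1}\ge t_j$ be the last time with $e(\gamma(s_{j+1}),B_j)\le\rho_j$. Let $t_{j+1}\ge s_{j+1}$ be the first time with $e(\gamma(t_{j+1}),B_1\cup\dots\cup B_j)\ge\rho_0$. If there is no such time, stop. Otherwise $t_{j+1}>s_{j+1}$, and by continuity all of $B_{j+1}$ satisfies $e(\cdot,B_1\cup\dots\cup B_j)\le\rho_0$.

Put $\lambda(s)=d_X(x,\gamma(s))-\Var(h|_{[0,s]})$. For $s'\le s$ we have
\[
\lambda(s)\le\lambda(s')+e(\gamma(s'),\gamma(s))+2\alpha .
\]
By induction, $\lambda\le(j-1)(\rho_0+2\alpha)$ on $[s_j,t_j]$. If the process stops after $B_j$ with $j<n$, then $e(y,B_1\cup\dots\cup B_j)<\rho_0$, so $\lambda(1)\le(n-1)(\rho_0+2\alpha)$. By Lemma \ref{lem:lift} this is the required bound. It remains to find a $K$-fat $F_k$ when all of $B_1,\dots,B_n$ are defined.

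\emph{Separation.} Put $b_j=\gamma(t_j)$. By construction and continuity,
\begin{equation}\label{eq:sep}
e(B_j,B_l)\ge\rho_j\quad\text{and}\quad e(B_j,b_l)\ge\rho_0\qquad\text{for }j<l .
\end{equation}
For $j<n$, let $\sigma_j$ be a shortest path to $\gamma(s_{j+1})$ from a point $q\in B_j$ with $e(q,\gamma(s_{j+1}))\le\rho_j$. The sets $Y_j=B_j\cup\sigma_j$ are compact and path connected, and consecutive ones intersect. For each $p\in Y_j$ there are $p^+,p^-\in B_j\cup B_{j+1}$ with
\[
\delta(p^+,p)+\delta(p,p^-)\le\rho_j .
\]
Indeed, take $p^\pm=p$ if $p\in B_j$, and otherwise take the higher and the lower end of $\sigma_j$.

Let $p\in Y_j$ and $q\in Y_l$ with $l\ge j+3$. By \eqref{eq:sep},
\[
2\rho_{j+1}\le\delta(p^+,q^-)+\delta(q^+,p^-)\le\rho_j+\rho_l+2d_X(p,q).
\]
Hence
\begin{equation}\label{eq:YY}
d_X(Y_j,Y_l)\ge2K\qquad\text{for }|l-j|\ge3 .
\end{equation}
Next let $\tau_j$ be a shortest path from $b_j$ to $r$. For $p\in\tau_j$ and $q\in Y_l$ we have $\delta(b_j,q^-)\le2d_X(p,q)+\rho_l$. By \eqref{eq:sep}, the left side is at least $\rho_j$ if $l>j$, and at least $\rho_0$ if $l\le j-2$. Hence
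\begin{equation}\label{eq:tY}
d_X(\tau_j,Y_l)\ge2K(l-j)\ \text{ for }l>j,\qquad d_X(\tau_j,Y_l)\ge2K\ \text{ for }l\le j-2 .
\end{equation}
Since $r$ lies on every $\tau_j$ and $n\ge3$, it is at distance at least $2K$ from $Y=\bigcup_lY_l$.

\emph{The fan.} For $1\le i\le k$ put $Z_i=Y_{4i-3}\cup Y_{4i-2}$. For $i<k$, join $Z_i$ to $Z_{i+1}$ by a path in $Y_{4i-1}\cup Y_{4i}$. By \eqref{eq:YY}, these sets and paths form a $K$-fat model of a path on $k$ vertices.

Let $p_i$ be the last point of $\tau_{4i-2}$ within distance $K$ of $Y$. As the hub, take the union of the parts of the paths $\tau_{4i-2}$ from $p_i$ to $r$. It is connected and at distance at least $K$ from $Y$. As the $i$-th spoke, take a shortest path from $p_i$ to $Y$, which has length $K$. By \eqref{eq:tY} it ends in $Z_i$, and it is at distance at least $K$ from every $Y_l$ with $l\notin\{4i-3,4i-2\}$. For $i<i'$, the $i$-th spoke is within $K$ of $\tau_{4i-2}$ and the $i'$-th is within $K$ of $Z_{i'}$. These two sets are at least $6K$ apart by \eqref{eq:tY}, so the spokes are at least $4K$ apart. We have built a $K$-fat model of $F_k$, a contradiction.
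\end{proof}

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:main} and \ref{thm:tight} determine, for every graph $H$, the worst distortion of the Reeb quotient among spaces of given width over $H$. They require no change to the construction of \cite{CS}. As in that paper, we do not address the error made in passing from a finite sample to a geodesic space.

Two quantitative questions remain open here. First, under the Gromov-Hausdorff hypothesis we obtain the right order in $\phi(G')$, but we place the numerical constant only between $3/2$ and $6$. Second, the bound of Theorem \ref{thm:fat} is quadratic in $k$, while our lower bound is linear. Indeed, a $K$-fat model in $X$ with $K>w_H(X)$ gives a minor of a subdivision of $H$. So the space of Section \ref{sec:tight} with $m=k-1$ has no $2$-fat $F_k$, and its Reeb quotient has distortion $3(k-1)$. The extra factor $k$ in our proof comes from the decreasing radii $\rho_j$. We have not been able to remove it or to show that it is needed.

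\appendix
\section{Appendix: reading the fan number from the Reeb graph}

\begin{proposition}\label{prop:compare}
Suppose that $\alpha=0$, that $X/\!\sim$ is a finite graph, and that $\dgh(X,G')<\e$. Then
\[
\phi(G')\le\min\big\{\beta_1(G)+N(12\e)+1,\ \ 2\beta_1(G)+N(6\e)+4\big\}.
\]
\end{proposition}

\begin{proof}
Take a correspondence of distortion $\eta<2\e$ and a map $\psi:X\to G'$ whose graph it contains. Put $g=d_{G'}(\psi(r),\cdot)$, so that $|g\circ\psi-f|\le\eta$. Let $Z\subset G'$ consist of all vertices and of the edges on which the oscillation of $g$ is at most $6\e$. We use homology with coefficients in $\mathbb Z/2$ and put $\Gamma=H_1(G')/H_1(Z)$. A loop on which the oscillation of $g$ is at most $6\e$ vanishes in $\Gamma$, because its class is a sum of edges that it covers entirely. In particular, loops of length at most $12\e$ vanish.

\emph{Step 1: $\dim\Gamma\le\beta_1(G)$.} Given a closed sequence in $X$ with steps at most $2\e$, join the images of its points under $\psi$ by shortest paths, and take the class in $\Gamma$. These paths have length less than $4\e$, so the class is well defined and vanishes on triangles. We get a linear map on the first homology of the Rips complex of $X$ at scale $2\e$. Sampling loops finely gives a linear map $\Psi:H_1(X)\to\Gamma$.

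This map is onto. Given a loop in $G'$, cut it at points $p_i$ into arcs of length at most $2\e-\eta$, and join corresponding points $x_i\in X$ by shortest paths. The steps $d_X(x_i,x_{i+1})$ are at most $2\e$, and $d_{G'}(p_i,\psi(x_i))\le\eta$. Each quadrilateral $p_i\,p_{i+1}\,\psi(x_{i+1})\,\psi(x_i)$ therefore has length less than $12\e$. So $\Psi$ sends the loop in $X$ to the given class.

Moreover, $\Psi$ vanishes on any loop on which the oscillation of $f$ is less than $\theta=6\e-3\eta$. Indeed, if the loop is sampled with steps at most $\zeta$, then along the image loop $g$ stays within $(3\eta+\zeta)/2$ of the range of $f$. For small $\zeta$ its oscillation is at most $6\e$.

Subdivide $G$ into a simple graph such that the oscillation of $f$ over each open star is less than $\theta$. Let $U_v$ be the preimages of the stars in $X$. Since $\pi$ is a quotient map with connected fibers, the sets $U_v$ and their nonempty pairwise intersections are connected and open, hence path connected. There are no triple intersections, and the nerve is $G$. The Mayer-Vietoris sequence gives an exact sequence
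\[
\textstyle\bigoplus_vH_1(U_v)\to H_1(X)\to H_1(G)\to0 .
\]
So $\Psi$ factors through $H_1(G)$, which proves Step 1.

\emph{Step 2: the first bound.} On an edge, $g$ has slope $\pm1$ and takes each value at most twice. So the edges of $Z$ have length at most $12\e$, and
\[
\phi(G')-1\le\beta_1(G')=\dim\Gamma+\beta_1(Z)\le\beta_1(G)+N(12\e).
\]

\emph{Step 3: the second bound.} Let $V$ be the vertex set of $G'$, let $\varrho$ be the number of edges in a spanning forest of $Z$, and let $s$ be the number of edges outside $Z$. Then $\dim\Gamma=s-|V|+1+\varrho$.

Fix an edge containing $\psi(r)$. For each vertex not on it, take the first edge of a shortest path to $\psi(r)$. These are $|V|-2$ distinct edges on which $g$ is monotone, and those in $Z$ have length at most $6\e$. Hence $s\ge|V|-2-N(6\e)$, and
\[
\varrho\le\dim\Gamma+N(6\e)+1 .
\]

Now take a fan $(P,C)$ with $m$ feet. Let $Q$ be the union of $P$, a spanning tree of $C$, and one edge from $C$ to each foot. Then $\beta_1(Q)=m-1$. A cycle of $Q$ is determined by which of the $m-1$ arcs of $P$ between consecutive feet it contains. So the kernel of $H_1(Q)\to\Gamma$ has dimension at most the number of these arcs that lie in $Z$. Each arc other than the first and the last joins two points of degree at least $3$, and so contains an edge of $G'$. These edges lie on $P$ and thus form a forest. The kernel therefore has dimension at most $\varrho+2$, and
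\[
m-1\le\dim\Gamma+\varrho+2\le2\beta_1(G)+N(6\e)+3 .\qedhere
\]
\end{proof}

\end{document}
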